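\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\Com}{\mathbb{C}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Dom}{\mathsf{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sii}{L^2}
\newcommand{\der}{\mathrm{d}}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\numberwithin{equation}{section}
\begin{document}

\title{\textbf{\LARGE The optimal range of absolute continuity and embedded eigenvalues in a twisted Dirichlet-Neumann waveguide}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Laplacian in a planar strip with Dirichlet conditions on two opposite half-lines of the boundary and Neumann conditions elsewhere is studied for an arbitrary overlap of the Neumann parts. Its spectrum is shown to be purely absolutely continuous if and only if the overlap does not exceed the critical length at which a ground state appears. Embedded eigenvalues do exist, but only for a sequence of overlaps tending to infinity, and their number is always finite.
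\end{abstract}

\section{Introduction}

The discrete spectrum of straight waveguides with combined boundary conditions is accessible to variational methods and is well understood. Much less is known about eigenvalues inside the essential spectrum. Here we decide, for the twisted Dirichlet-Neumann strip, exactly when the spectrum is purely absolutely continuous.

Let $\Omega:=\Real\times(0,d)$ with $d>0$, and for $\eps\in\Real$ put
$$
 \partial_D^\eps\Omega:=[(-\infty,-\eps)\times\{0\}]\cup[(\eps,\infty)\times\{d\}]\,.
$$
We denote by $H_\eps$ the self-adjoint operator in $\sii(\Omega)$ associated with the form
$$
 h_\eps[\psi]:=\int_\Omega|\nabla\psi|^2\,,\qquad
 \Dom(h_\eps):=\{\psi\in H^1(\Omega)\,|\ \psi\upharpoonright\partial_D^\eps\Omega=0\}\,.
$$
It is the Laplacian with Dirichlet conditions on $\partial_D^\eps\Omega$ and Neumann conditions on the rest of the boundary. For $\eps>0$ the Neumann parts overlap on a length $2\eps$. The thresholds are $E_n:=(2n-1)^2\pi^2/(2d)^2$, $n\in\Nat^*:=\{1,2,\dots\}$, and $\sigma_\mathrm{ess}(H_\eps)=[E_1,\infty)$. An eigenvalue in $[E_1,\infty)$ will be called \emph{embedded}.

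The model is due to Dittrich and K\v{r}\'{\i}\v{z} \cite{DK}. They found a critical value $\eps_c$ such that
\begin{equation}\label{critical}
 \sigma_\mathrm{disc}(H_\eps)=\varnothing\iff\eps\le\eps_c\,,
 \qquad 0.08\,d<\eps_c<0.34\,d\,,
\end{equation}
with $\eps_c\approx0.26\,d$ numerically; see also \cite{KK}, where a Hardy inequality for $H_0$ is proved. The discrete spectrum is finite for every $\eps$ and was described in detail by Borisov and Cardone \cite[Thm.~2.2]{BC}. Stationary scattering for $H_0$ was treated in \cite{BDS}. The closest result to ours is that of Briet, Dittrich and Krej\v{c}i\v{r}\'{\i}k \cite{BDK}, who proved that $\sigma_\mathrm{p}(H_0)=\sigma_\mathrm{sc}(H_0)=\varnothing$. They pointed out that their exclusion of the singular continuous spectrum survives local changes of the boundary conditions, whereas their exclusion of eigenvalues breaks down for $\eps>0$. We are not aware of any earlier result on embedded eigenvalues of $H_\eps$ with $\eps>0$.

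We extend the theorem of \cite{BDK} to the largest possible range of $\eps$.

\begin{Theorem}\label{Thm.main}
For every $\eps\in\Real$, the set $\sigma_\mathrm{p}(H_\eps)$ is finite and $\sigma_\mathrm{sc}(H_\eps)=\varnothing$. Moreover,
$$
 \sigma_\mathrm{p}(H_\eps)=\varnothing\qquad\mbox{if and only if}\qquad\eps\le\eps_c\,.
$$
\end{Theorem}

Beyond the critical value, embedded eigenvalues are exceptional, but they occur.

\begin{Theorem}\label{Thm.emb}
\begin{enumerate}
\item[(i)] The values of $\eps\in\Real$ for which $H_\eps$ has an embedded eigenvalue form an infinite sequence $\eps_1<\eps_2<\dots$ tending to infinity, and $d/2<\eps_1<d$.
\item[(ii)] Every embedded eigenvalue $\lambda$ of $H_\eps$ is simple, lies in $(N^2\pi^2/d^2,E_{N+1})$ for some $N\in\Nat^*$, and satisfies
$$
 \lambda<\frac{\pi^2}{d^2}\Big(1+\frac{\eps^2}{d^2}\Big)\,.
$$
In particular, no threshold is ever an eigenvalue.
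\item[(iii)] Every open subinterval of $(\pi^2/d^2,E_2)$ contains an eigenvalue of some $H_{\eps_n}$.
\end{enumerate}
\end{Theorem}

Proposition~\ref{Prop.criterion} below gives a necessary and sufficient condition for $\lambda$ to be an embedded eigenvalue. It consists of $N+1$ real equations for the two unknowns $\eps$ and $\lambda$. We do not know whether it has a solution with $N\ge2$; by~(ii), there is none with $\eps\le\sqrt3\,d$.

The proof has two steps. The first starts from the longitudinal virial identity used in \cite{BDK}. For $\eps\neq0$ it reads
$$
 \|\partial_xu\|^2=\frac\pi4\,\eps K^2\,,
$$
where $K$ is the coefficient of the square-root singularity of the eigenfunction $u$ at a point where the boundary condition changes. (Such corner terms in Rellich-type identities are known from the work of Grisvard \cite{Grisvard}.) The term has the wrong sign for $\eps>0$. However, the singularity itself forces $\|\partial_xu\|^2\ge c\,K^2$, with $c$ independent of the energy. This excludes small overlaps.

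In the second step, mode matching turns the eigenvalue equation into an interpolation problem for a meromorphic function, which we solve by an infinite product with shifted zeros. This is the idea of the modified residue calculus technique \cite{ML}. It has been applied to trapped modes in \cite{Evans}, and to embedded ones for long plates in \cite{EP}; other constructions of embedded eigenvalues by tuning a length are in \cite{CDN,CP}. Our point is that, for all overlaps left by the first step and at \emph{all} energies, the zeros and the poles of the product interlace. This gives a non-asymptotic control of its phase, from which Theorem~\ref{Thm.emb} follows.

The two steps are carried out in Sections~\ref{Sec.small} and~\ref{Sec.emb}. Section~\ref{Sec.sc} contains, for completeness, a short proof of the absence of the singular continuous spectrum. By scaling, we assume from now on that
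$$
 d=\pi\,,\qquad\mbox{so that}\qquad E_n=\nu_n^2\quad\mbox{with}\quad\nu_n:=n-\tfrac12\,.
$$

\section{Absence of the point spectrum for small overlaps}\label{Sec.small}

Let $u\ne0$ be a real eigenfunction of $H_\eps$ with eigenvalue $\lambda=k^2$, $k>0$. By reflection, $u$ is smooth up to the boundary away from the points $P_-:=(-\eps,0)$ and $P_+:=(\eps,\pi)$. Introduce polar coordinates by $x+\eps=r\cos\phi$, $y=r\sin\phi$. The half-disc $0<r<\pi$, $0<\phi<\pi$ lies in $\Omega$. Separation of variables and the condition $u\in H^1(\Omega)$ give there
\begin{equation}\label{Bessel}
 u=\sum_{l=0}^\infty c_l\,J_{l+1/2}(kr)\cos\big((l+\tfrac12)\phi\big)\,,
\end{equation}
and the series may be differentiated term by term. In particular, with $K:=c_0\sqrt{2k/\pi}$,
\begin{equation}\label{corner}
 \nabla u=\frac{K}{2\sqrt r}\Big(\cos\frac\phi2,\sin\frac\phi2\Big)+O(\sqrt r)\qquad(r\to0)\,.
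\end{equation}
An analogous expansion holds at $P_+$.

\begin{Proposition}\label{Prop.virial}
One has $\|u_x\|^2=\frac\pi4\,\eps K^2$. Consequently, $\eps>0$ and $K\ne0$.
\end{Proposition}
\begin{proof}
The vector field $V:=(u_x^2-u_y^2+\lambda u^2,\,2u_xu_y)$ is divergence free, and its second component vanishes on $\partial\Omega\setminus\{P_\pm\}$. Hence
$$
 F(x):=\int_0^\pi(u_x^2-u_y^2+\lambda u^2)\,\der y
$$
is locally constant on $\Real\setminus\{\pm\eps\}$. Being integrable, it vanishes for $|x|>|\eps|$. By \eqref{corner}, $V=\frac{K^2}{4r}(\cos\phi,\sin\phi)+O(1)$ near $P_-$, so the flux of $V$ through a small half-circle about $P_-$ tends to $\pi K^2/4$. If $\eps\ne0$, this is the jump of $F$ at $x=-\eps$. Therefore $\int_\Real F=\frac\pi2\,\eps K^2$, whatever the sign of $\eps$, and trivially also for $\eps=0$. On the other hand, $\lambda\|u\|^2=\|\nabla u\|^2$ gives $\int_\Real F=2\|u_x\|^2$. Finally, $u_x\neq0$ because $0\ne u\in\sii(\Omega)$.
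\end{proof}

\begin{Proposition}\label{Prop.small}
If $H_\eps$ has an embedded eigenvalue, then $\eps>2/3$.
\end{Proposition}
\begin{proof}
We already know that $\eps>0$. Suppose first that $\lambda\ge1$. We apply to \eqref{Bessel} the formula
$$
 \partial_x\big[J_\nu(kr)\cos\nu\phi\big]=\frac k2\big[J_{\nu-1}(kr)\cos(\nu-1)\phi-J_{\nu+1}(kr)\cos(\nu+1)\phi\big]\,.
$$
It shows that the coefficient of $\cos(\phi/2)$ in the angular expansion of $u_x$ is
$$
 \frac k2\big[c_0J_{-1/2}(kr)+c_1J_{1/2}(kr)\big]=\frac{K\cos kr+K'\sin kr}{2\sqrt r}
$$
with a real constant $K'$. Dropping the other angular modes and minimizing over $K'$, we get
$$
 \|u_x\|^2\ge\frac\pi8\int_0^\pi(K\cos kr+K'\sin kr)^2\,\der r\ge\frac{\pi^2}8K^2\mu(k\pi)\,,
 \qquad\mu(t):=\frac{t^2-\sin^2t}{t\,(2t-\sin2t)}\,.
$$
Proposition~\ref{Prop.virial} thus yields $\eps\ge\frac\pi2\mu(k\pi)$. The inequality $\mu(t)\ge3/7$ is equivalent to
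$$
 t^2+3t\sin2t-7\sin^2t\ge0\,.
$$
This holds for $\pi\le t\le4$, where $\sin2t\ge0$ and $t^2>7$. It also holds for $t\ge4$, because the left-hand side is at least $t^2-\frac72-(9t^2+\frac{49}4)^{1/2}$, which is then non-negative. Hence $\eps\ge3\pi/14>2/3$.

Now let $1/4\le\lambda<1$. The first transverse mode is absent from $u$ in the half-strips $\pm x>\eps$, since $u$ is square integrable. The other modes decay there at a rate at least $(E_2-\lambda)^{1/2}>1$. So the integral of $|\nabla u|^2-\lambda u^2$ over each half-strip is at least $\int_0^\pi u(\pm\eps,y)^2\,\der y$, and
$$
 0=h_\eps[u]-\lambda\|u\|^2\ge\int_0^\pi\Big[\int_{-\eps}^\eps(u_x^2-u^2)\,\der x+u(-\eps,y)^2+u(\eps,y)^2\Big]\der y\,.
$$
If $\eps<\pi/4$, the square bracket equals
$$
 \int_{-\eps}^\eps(u_x+u\tan x)^2\,\der x+(1-\tan\eps)\big(u(-\eps,y)^2+u(\eps,y)^2\big)\,.
$$
Then $u=0$ for $|x|<\eps$, and so everywhere by analyticity. Hence $\eps\ge\pi/4>2/3$.
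\end{proof}

\section{Embedded eigenvalues}\label{Sec.emb}

The operator $H_\eps$ commutes with the point reflection $(x,y)\mapsto(-x,\pi-y)$. It is therefore enough to study real eigenfunctions of a given parity $\tau\in\{1,-1\}$, that is, with $u(-x,\pi-y)=\tau u(x,y)$. We fix $\tau$ and $N\in\Nat^*$, and take as parameters
\begin{equation}\label{range}
 \eps\ge2/3\,,\qquad0\le\kappa\le\sqrt{2N}\,,\qquad\mbox{with}\qquad\lambda:=E_{N+1}-\kappa^2\in[E_N,E_{N+1}]\,.
\end{equation}
For $n>N$ and $m\ge0$ we set
$$
 \kappa_n:=\sqrt{\nu_n^2-\lambda}\,,\qquad\gamma_m:=\sqrt{m^2-\lambda}\,,\qquad\tau_m:=(-1)^{m+1}\tau\,.
$$
If $m^2<\lambda$, we understand that $\gamma_m=i\beta_m$ with $\beta_m:=\sqrt{\lambda-m^2}$. Note that
$$
 \kappa=\kappa_{N+1}<\gamma_{N+1}<\kappa_{N+2}<\gamma_{N+2}<\dots
$$
The constants in asymptotic estimates may depend on $N$, $\eps$ and $\kappa$.

\subsection{The interpolation problem}

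Let $z_n\in(\kappa_n,\kappa_{n+1})$, $n>N$, satisfy $z_n=n+O(1/n)$. Define
\begin{equation}\label{product}
 p(s):=\lim_{M\to\infty}M^{-1/2}\prod_{n=N+1}^M\frac{s+z_n}{s+\kappa_n}
 =\frac{\Gamma(s+N+\frac12)}{\Gamma(s+N+1)}\prod_{n>N}\frac{(s+z_n)(s+\nu_n)}{(s+n)(s+\kappa_n)}\,.
\end{equation}
This meromorphic function has simple zeros $-z_n$, simple poles $-\kappa_n$, and no others. We write $p_0$ for the function obtained with $z_n=\gamma_n$.

Let $\Sigma$ be the set of complex numbers at distance at least $1/8$ from $-\frac12\Nat^*$. For large $s\in\Sigma$, the factors of the last product are $1+O(n^{-1}|s+n|^{-1})$. So this product tends to $1$ as $s\to\infty$ in $\Sigma$. Stirling's formula and the reflection formula for $\Gamma$ then give
\begin{equation}\label{asymptotics}
 |p(s)|\asymp|s|^{-1/2}\,,\qquad p(s)/p_0(s)\to1\qquad(s\to\infty,\ s\in\Sigma)\,.
\end{equation}
The set $\Sigma$ contains the circles $C_l:=\{|s|=l+\frac14\}$, $l\in\Nat^*$, and $\{|s+\nu_n|=\frac14\}$. Cauchy's formula on these circles yields
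\begin{equation}\label{fractions}
 p(s)=\sum_{n>N}\frac{\alpha_n}{s+\kappa_n}\,,\qquad\alpha_n\in\Real\,,\quad\alpha_n=O(n^{-1/2})\,.
\end{equation}

We shall see that matching the evanescent modes leads to the conditions
\begin{equation}\label{interpolation}
 q(-\gamma_m)=r_m\,q(\gamma_m)\quad\mbox{for all }m>N\,,\qquad r_m:=\tau_me^{-2\eps\gamma_m}\,,
\end{equation}
for a function $q$ with poles at the points $-\kappa_n$.

\begin{Proposition}\label{Prop.zeros}
For all parameters \eqref{range} there are $z_n\in(\kappa_n,\kappa_{n+1})$ such that the function $p$ satisfies \eqref{interpolation}. Near every point of \eqref{range}, the $z_n$ extend holomorphically in $(\eps,\kappa)$ to a complex neighbourhood independent of $n$, on which $z_n-\gamma_n=O(e^{-n})$ uniformly.
\end{Proposition}
\begin{proof}
We first claim that
\begin{equation}\label{interlacing}
 I_n:=[\gamma_n\tanh(\eps\gamma_n),\,\gamma_n\coth(\eps\gamma_n)]\subset(\kappa_n,\kappa_{n+1})\qquad(n>N)\,.
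\end{equation}
Indeed, since $n\ge2$ and $\eps\ge2/3$,
$$
 \gamma_n^2\coth^2(\eps\gamma_n)=\gamma_n^2+\frac{\gamma_n^2}{\sinh^2(\eps\gamma_n)}<\gamma_n^2+\frac1{\eps^2}\le\gamma_n^2+n+\frac14=\kappa_{n+1}^2\,.
$$
Moreover, $\kappa_n^2\kappa_{n+1}^2=(\gamma_n^2+\frac14)^2-n^2<\gamma_n^4$ because $\gamma_n\le n$. So $\gamma_n\tanh(\eps\gamma_n)>\gamma_n^2/\kappa_{n+1}>\kappa_n$, and \eqref{interlacing} is proved.

We look for the zeros in the form
$$
 z_n=\gamma_n\,\frac{1+r_nt_n}{1-r_nt_n}\,,
$$
where $t=(t_n)_{n>N}$ lies in the open unit ball of the complex space $\ell^\infty$. Then $z_n$ lies in the disc $D_n$ with diameter $I_n$. Put $b_m(z):=(z-\gamma_m)/(z+\gamma_m)$. We have
$$
 b_m(z_m)=r_mt_m\,,\qquad\frac{p(-\gamma_m)}{p(\gamma_m)}=\prod_{n>N}\frac{b_m(z_n)}{b_m(\kappa_n)}\,.
$$
Hence \eqref{interpolation} for $p$ is the fixed-point equation $t=G(t)$, where
\begin{equation}\label{G}
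 G_m(t):=b_m(\kappa)\prod_{N<n<m}\frac{b_m(\kappa_{n+1})}{b_m(z_n)}\ \prod_{n>m}\frac{b_m(\kappa_n)}{b_m(z_n)}\,.
\end{equation}

For $n\ne m$, the image $b_m(D_n)$ is the disc with the real diameter $b_m(I_n)\not\ni0$. So the minimum of $|b_m|$ over $D_n$ is attained on $I_n$. The function $|b_m|$ decreases on $[0,\gamma_m]$ and increases on $[\gamma_m,\infty)$. By \eqref{interlacing}, every quotient in \eqref{G} therefore has modulus less than one. Also $|b_m(\kappa)|\le1$. Keeping only the quotient with $n=m+1$, we obtain
$$
 |G_m(t)|\le\frac{b_m(\kappa_{m+1})}{\min_{I_{m+1}}b_m}<1\,.
$$
The middle expression tends to $1/2$ as $m\to\infty$. Thus $\|G(t)\|_\infty\le c<1$ on the unit ball.

This bound persists for nearby complex parameters. Indeed, move $\eps$ and $\kappa$ in $\Com$ by at most a small $\eta$, with $t$ fixed and with $\kappa_{N+1}=\kappa$. Then $\kappa_n$, $\gamma_n$ and $z_n$ move by $O(\eta/n)$, uniformly in $t$. With $a=\kappa_n$ or $a=\kappa_{n+1}$, the quotients in \eqref{G} are
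$$
 \frac{b_m(a)}{b_m(z_n)}=1+\frac{2\gamma_m(a-z_n)}{(a+\gamma_m)(z_n-\gamma_m)}\,.
$$
Here $\gamma_m\asymp m$, $|a-z_n|\asymp1$, $|a+\gamma_m|\asymp n+m$ and $|z_n-\gamma_m|\asymp|n-m|$. The relative change of each of these four quantities is $O(\eta/n+\eta/m)$. So the quotient changes by $O(\eta\,n^{-1}|n-m|^{-1})$, which is summable over $n$ uniformly in $m$. The factor $b_m(\kappa)$ changes by $O(\eta)$. Consequently, $\|G(t)\|_\infty\le(c+C\eta)e^{C\eta}<1$ for small $\eta$.

The map $G$ is bounded and its components are holomorphic, so it is holomorphic. By the Earle-Hamilton theorem \cite{EH}, a holomorphic map of the open unit ball of a complex Banach space into a smaller concentric ball has a unique fixed point, and all orbits converge to it. The components of the iterates of $0$ are bounded holomorphic functions of $(\eps,\kappa)$, real for real parameters. By Vitali's theorem, the same is true of the fixed point. Finally, $z_n-\gamma_n=O(n|r_n|)=O(e^{-n})$, since $2\eps\ge4/3$.
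\end{proof}

From now on, $p$ is the function given by Proposition~\ref{Prop.zeros}. It is positive and decreasing on $(-\kappa,\infty)$, because $z_n>\kappa_n$. For $\beta>0$ we have $p(i\beta)=|p(i\beta)|\,e^{-i\theta(\beta)}$, where
\begin{equation}\label{theta}
 \theta(\beta):=\sum_{n>N}\int_{\kappa_n}^{z_n}\frac{\beta\,\der\xi}{\xi^2+\beta^2}\,.
\end{equation}
This function is real-analytic in $(\eps,\kappa,\beta)$, up to and including $\kappa=0$. The intervals of integration are disjoint and lie in $(\kappa,\infty)$, so
\begin{equation}\label{theta.bound}
 0<\theta(\beta)<\min\Big\{\frac\pi2,\frac\beta\kappa\Big\}\,.
\end{equation}
If $\beta>\beta'>0$, the difference of the integrands for $\beta$ and $\beta'$ is positive exactly for $\xi>\sqrt{\beta\beta'}$. Integrating over this half-line, we get
\begin{equation}\label{theta.diff}
 \theta(\beta)-\theta(\beta')\le\arcsin\frac{\beta-\beta'}{\beta+\beta'}<\frac\pi2\,\frac{\beta-\beta'}{\beta+\beta'}\,.
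\end{equation}

\subsection{The Wronskian}

Let $q$ be meromorphic, with at most simple poles at the points $-\kappa_n$ and no others, and let it satisfy \eqref{interpolation}. Then
$$
 W_q(s):=\frac{q(s)p(-s)-q(-s)p(s)}{p_0(s)p_0(-s)}
$$
is an odd entire function. Indeed, the numerator vanishes at the simple zeros $\pm\gamma_m$, $m>N$, of the denominator, and its poles are cancelled by those of the denominator. We use this observation twice.

\begin{Proposition}\label{Prop.unique}
Let $\kappa>0$ and $(a_n)_{n>N}\in\ell^3$. If $q(s)=\sum_{n>N}a_n/(s+\kappa_n)$ satisfies \eqref{interpolation}, then $q$ is a constant multiple of $p$.
\end{Proposition}
\begin{proof}
By H\"older's inequality, $q$ is uniformly bounded on the circles $C_l$ with $l$ large. By \eqref{asymptotics}, $W_q=O(|s|^{1/2})$ there. Being odd and entire, $W_q$ vanishes. Hence $q/p$ is even. It has no poles with $\Re s\ge0$, so it is entire. It is $O(|s|^{1/2})$ on the circles $C_l$, and therefore constant.
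\end{proof}

\begin{Proposition}\label{Prop.monotone}
For all parameters \eqref{range} and all $\beta>0$, one has $\partial_\eps\big(\eps\beta+\theta(\beta)\big)>0$.
\end{Proposition}
\begin{proof}
Differentiating \eqref{interpolation} for $p$ with respect to $\eps$, we see that $q:=\partial_\eps p-sp$ also satisfies \eqref{interpolation}. By Cauchy's estimates, $\partial_\eps z_n=O(e^{-n})$. So
$$
 \frac{q(s)}{p(s)}=-s+\sum_{n>N}\frac{\partial_\eps z_n}{s+z_n}=-s+O(1)
$$
on the circles $C_l$ as $l\to\infty$. By \eqref{asymptotics}, $W_q(s)=-2s+o(s)$ there, and thus $W_q(s)=-2s$ identically. At $s=i\beta$ we have $\Im(q/p)=-\partial_\eps(\eps\beta+\theta(\beta))$, and the last identity becomes
$$
 \partial_\eps\big(\eps\beta+\theta(\beta)\big)=\beta\,|p_0(i\beta)|^2/|p(i\beta)|^2\,.\qedhere
$$
\end{proof}

\subsection{The eigenvalue criterion}

For $m^2<\lambda$ we introduce the phases
$$
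 \Theta_m(\eps,\kappa):=\eps\beta_m+\theta(\beta_m)\,.
$$
Like $\theta$, they depend also on $N$ and $\tau$.

\begin{Proposition}\label{Prop.criterion}
Let $\eps\ge2/3$ and $E_N\le\lambda<E_{N+1}$. The operator $H_\eps$ has an eigenfunction of parity $\tau$ with eigenvalue $\lambda$ if and only if $\lambda>N^2$ and
\begin{equation}\label{criterion}
 e^{2i\Theta_m}=\tau_m\qquad\mbox{for}\quad m=0,\dots,N\,.
\end{equation}
Such an eigenfunction is unique up to a constant factor.
\end{Proposition}
\begin{proof}
Given a real sequence $(a_n)_{n>N}\in\ell^3$, put
$$
 q(s):=\sum_{n>N}\frac{a_n}{s+\kappa_n}\,,\qquad
 A_m:=\sum_{n>N}\frac{a_n}{\nu_n^2-m^2}\,,\qquad
 B_m:=\sum_{n>N}\frac{\kappa_na_n}{\nu_n^2-m^2}\,,
$$
and $f(s):=e^{-\eps s}q(s)$. Since $\nu_n^2-m^2=\kappa_n^2-\gamma_m^2$, we have $q(\pm\gamma_m)=B_m\mp\gamma_mA_m$. Let $U_m$ be the solution of $U_m''=\gamma_m^2U_m$ with $U_m(-\eps)=A_m$ and $U_m'(-\eps)=B_m$. Then
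\begin{equation}\label{transfer}
 f(\pm\gamma_m)=U_m'(0)\mp\gamma_mU_m(0)\,,\qquad\mbox{and}\qquad f'(0)=-U_m(0)\quad\mbox{if }\gamma_m=0\,.
\end{equation}
Hence, for $\gamma_m\ne0$,
\begin{equation}\label{parity}
 U_m(-x)\equiv-\tau_mU_m(x)\qquad\iff\qquad f(-\gamma_m)=\tau_mf(\gamma_m)\,.
\end{equation}
For $m>N$, the right-hand condition is \eqref{interpolation}. For $m^2<\lambda$ and $q=p$, it reads $e^{2i\Theta_m}=\tau_m$.

\emph{Necessity.} Let $u$ be a real eigenfunction of parity $\tau$. As it is square integrable,
\begin{equation}\label{left}
 u(x,y)=\sum_{n>N}\frac{a_n}{\nu_n}\,e^{\kappa_n(x+\eps)}\sin\nu_ny\qquad\mbox{for}\quad x<-\eps\,,
\end{equation}
with $a_n=\frac2\pi\int_0^\pi u_y(-\eps,y)\cos\nu_ny\,\der y$. By analyticity, $u$ is determined by the $a_n$. By \eqref{corner}, $u_y(-\eps,\cdot)\in L^{3/2}((0,\pi))$, so $(a_n)\in\ell^3$ by the Hausdorff-Young inequality.

The functions $u_m(x):=\int_0^\pi u(x,y)\cos my\,\der y$ are of class $C^1$, by \eqref{corner} and dominated convergence. They solve $u_m''=\gamma_m^2u_m$ on $(-\eps,\eps)$. Since
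\begin{equation}\label{overlap}
 \int_0^\pi\sin\nu_ny\,\cos my\,\der y=\frac{\nu_n}{\nu_n^2-m^2}\,,
\end{equation}
we have $u_m(-\eps)=A_m$ and $u_m'(-\eps)=B_m$. So $u_m=U_m$ on $[-\eps,\eps]$. The parity of $u$ gives $U_m(-x)=-\tau_mU_m(x)$ for every $m\ge0$. By Proposition~\ref{Prop.unique}, we may normalize $u$ so that $q=p$. This proves the uniqueness.

Now $f>0$ and $f'<0$ on $(-\kappa,\infty)$. If $\lambda\le N^2$, then $0\le\gamma_N<\kappa$, and \eqref{transfer} shows that both $U_N(0)$ and $U_N'(0)$ are non-zero. This is impossible for an even or odd function. Hence $\lambda>N^2$, and \eqref{parity} gives \eqref{criterion}.

\emph{Sufficiency.} Take $a_n:=\alpha_n$ from \eqref{fractions}, so that $q=p$ and both sides of \eqref{parity} hold for all $m\ge0$. Define $u$ by \eqref{left} for $x<-\eps$, by parity for $x>\eps$, and by
$$
 u(x,y):=\frac1\pi U_0(x)+\frac2\pi\sum_{m\ge1}U_m(x)\cos my\qquad\mbox{for}\quad|x|<\eps\,.
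$$
Then $u\ne0$ and $u$ has parity $\tau$. The series \eqref{left} converges in $H^1$, since $a_n=O(n^{-1/2})$. From \eqref{asymptotics} and \eqref{interpolation} we get $A_m=O(m^{-3/2})$ and $B_m=O(m^{-1/2})$. Hence
$$
 \int_{-\eps}^\eps(U_m'^2+\gamma_m^2U_m^2)=-2A_mB_m=O(m^{-2})\,,
$$
and the middle series converges in $H^1$ too. By \eqref{overlap}, the traces from both sides of $x=\pm\eps$ agree. Thus $u\in\Dom(h_\eps)$.

Let $v$ be a real function, smooth on $\overline\Omega$, with bounded support and vanishing near the closure of $\partial_D^\eps\Omega$. Such functions span a dense subspace of $\Dom(h_\eps)$. Write $v(-\eps,y)=\sum_{m\ge0}g_m\cos my$, where $g_m=O(m^{-2})$. Integrating by parts term by term, we find that $h_\eps(v,u)-\lambda(v,u)$ is a sum of two contributions, from $x=-\eps$ and from $x=\eps$. By \eqref{overlap}, the first one is
$$
 \sum_{n>N}\sum_{m\ge0}g_m\frac{\kappa_na_n}{\nu_n^2-m^2}-\sum_{m\ge0}g_mB_m\,.
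$$
The double series converges absolutely, because $\sum_nn^{-1/2}|\nu_n-m|^{-1}$ is bounded in $m$. So this contribution vanishes, and by symmetry so does the second one. Hence $u\in\Dom(H_\eps)$ and $H_\eps u=\lambda u$.
\end{proof}

\subsection{Location of the eigenvalues}

Let $\lambda\in[E_N,E_{N+1})$ be an eigenvalue of $H_\eps$. Propositions~\ref{Prop.small} and~\ref{Prop.criterion} show that $\eps>2/3$, that $\lambda>N^2$, and that \eqref{criterion} holds for some $\tau$. It cannot hold for both parities, since by \eqref{theta.bound} the two corresponding values of $\Theta_0$ differ by less than $\pi/2$. So $\lambda$ is simple.

By \eqref{criterion}, $\Theta_m-\Theta_{m+1}$ is an odd multiple of $\pi/2$ for $m<N$. By \eqref{theta.bound}, it is greater than $-\pi/2$. As $\Theta_N$ is a positive multiple of $\pi/2$, we conclude that
\begin{equation}\label{steps}
 \Theta_0-\Theta_1\ge\frac\pi2\,,\qquad\Theta_0=\frac{j\pi}2\quad\mbox{with an integer }j\ge N+1\,.
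\end{equation}
On the other hand, \eqref{theta.diff} gives
\begin{equation}\label{gap}
 \Theta_0-\Theta_1<\eps(\beta_0-\beta_1)+\frac\pi2\,\frac{\beta_0-\beta_1}{\beta_0+\beta_1}\,.
\end{equation}
Combining the two, multiplying by $\beta_0+\beta_1$ and using $\beta_0^2-\beta_1^2=1$, we obtain $\pi\beta_1<\eps$. In other words,
\begin{equation}\label{upper}
 \lambda<1+\eps^2/\pi^2\,.
\end{equation}
This proves Theorem~\ref{Thm.emb}(ii).

Furthermore, $\eps>\pi/2$. Otherwise \eqref{upper} would give $\lambda<5/4$, hence $N=1$ and $\kappa>1$. Then \eqref{theta.bound} would imply $\Theta_0<\frac{\sqrt5}2(\frac\pi2+1)<\pi$, contrary to \eqref{steps}.

\subsection{Finiteness}

The condition $N^2<\lambda<E_{N+1}$ means that $0<\kappa<\kappa_*:=\sqrt{N+1/4}$. Fix $N$, $\tau$ and an integer $j\ge N+1$. For $\kappa\in[0,\kappa_*]$, the bound \eqref{theta.bound} gives
$$
 \Theta_0\big(\tfrac23,\kappa\big)<\tfrac23\big(N+\tfrac12\big)+\frac\pi2<\frac{j\pi}2\,,
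$$
while $\Theta_0\to\infty$ as $\eps\to\infty$. By Proposition~\ref{Prop.monotone} and the implicit function theorem, the equation $\Theta_0(\eps,\kappa)=j\pi/2$ has a unique solution $\eps=e_j(\kappa)>2/3$. It is real-analytic on the closed interval $[0,\kappa_*]$, and
\begin{equation}\label{ej}
 \frac{(j-1)\pi}{2\beta_0}<e_j(\kappa)<\frac{j\pi}{2\beta_0}\,.
\end{equation}
Consider
$$
 \Psi_j(\kappa):=\Theta_N(e_j(\kappa),\kappa)\,,\qquad0\le\kappa<\kappa_*\,.
$$
This function is real-analytic, positive and bounded. By \eqref{theta.bound}, it tends to zero as $\kappa\to\kappa_*$, because $\beta_N\to0$. In particular, it is not constant. So it takes values in $\frac\pi2\Nat^*$ at only finitely many points.

Now let $\eps\le L$. By \eqref{upper} and \eqref{ej}, only finitely many triples $(N,\tau,j)$ can occur in \eqref{steps}. Each of them contributes finitely many solutions of \eqref{criterion}. Therefore,
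\begin{equation}\label{finite}
 \big\{(\eps,\lambda)\,\big|\ \eps\le L,\ \lambda\in\sigma_\mathrm{p}(H_\eps)\cap[E_1,\infty)\big\}\quad\mbox{is finite for every }L\,.
\end{equation}

\subsection{Existence}

Let $N=1$, $j\ge2$ and $\tau:=(-1)^{j+1}$. The equation $m=0$ of \eqref{criterion} then holds along the curve $\eps=e_j(\kappa)$. Hence $E_2-\kappa^2$ is an eigenvalue of $H_{e_j(\kappa)}$ whenever $0<\kappa<\kappa_*$ and
\begin{equation}\label{hit}
 \Psi_j(\kappa)=j'\pi/2\qquad\mbox{for an integer }j'\mbox{ with }j-j'\mbox{ odd}\,.
\end{equation}

Take first $j=2$. At $\kappa=0$ we have $\beta_0=3/2$, $\beta_1=\sqrt5/2$ and $e_2(0)<2\pi/3$. By \eqref{gap}, which holds for all parameters with $\lambda>1$,
$$
 \pi-\Psi_2(0)<\frac\pi3\,(3-\sqrt5)+\frac\pi2\,\frac{3-\sqrt5}{3+\sqrt5}<\frac\pi2\,.
$$
Since $\Psi_2$ tends to zero at $\kappa_*$, it equals $\pi/2$ at some $\kappa\in(0,\kappa_*)$. This gives an embedded eigenvalue, with $\eps=e_2(\kappa)<\pi$ by \eqref{ej}.

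For general $j$, the bound \eqref{theta.bound} yields
$$
 \Big|\Psi_j(\kappa)-\frac{\beta_1}{\beta_0}\,\frac{j\pi}2\Big|=\Big|\theta(\beta_1)-\frac{\beta_1}{\beta_0}\,\theta(\beta_0)\Big|<\frac\pi2\,.
$$
The ratio $\beta_1/\beta_0=\sqrt{1-1/\lambda}$ is strictly monotone. So the image under $\Psi_j$ of any fixed open subinterval of $(0,\kappa_*)$ is an interval whose length tends to infinity with $j$. For every large $j$, equation \eqref{hit} thus has a solution in that subinterval, and $e_j>(j-1)\pi/3$ there. This proves Theorem~\ref{Thm.emb}(iii). Together with \eqref{finite} and the bound $\eps>\pi/2$, it also proves Theorem~\ref{Thm.emb}(i).

\subsection{Conclusion}

By \eqref{finite} and the finiteness of the discrete spectrum, $\sigma_\mathrm{p}(H_\eps)$ is finite for every $\eps$. If $\eps\le\eps_c$, then $\eps<0.34\,d<\eps_1$, so $H_\eps$ has neither discrete nor embedded eigenvalues. If $\eps>\eps_c$, it has a discrete eigenvalue by \eqref{critical}. This establishes the statements of Theorem~\ref{Thm.main} about the point spectrum.

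\section{Absence of the singular continuous spectrum}\label{Sec.sc}

Instead of the Mourre theory employed in \cite{BDK}, we use the classical meromorphic continuation of the resolvent. Let $\eps\in\Real$, $L>|\eps|$ and $Q:=(-L,L)\times(0,\pi)$. Let $X\subset H^1(Q)$ be the closed subspace of functions vanishing on $\partial_D^\eps\Omega\cap\partial Q$. For $v\in X$, denote by $v_n^\pm$ the coefficients of $v(\pm L,\cdot)$ in the orthonormal basis of transverse modes of the half-strip $\pm x>L$. They satisfy the trace inequality $\sum_nn|v_n^\pm|^2\le C\|v\|_{H^1(Q)}^2$. For $\Im z>0$, define $T(z):X\to X^*$ by the form
$$
 \int_Q(\nabla\bar v\cdot\nabla w-z\,\bar vw)+\sum_\pm\sum_{n\ge1}\sqrt{E_n-z}\ \overline{v_n^\pm}\,w_n^\pm\,,
$$
where the roots have positive real parts. If $g\in\sii(\Omega)$ vanishes outside $Q$, then separation of variables in the half-strips shows that $w:=(H_\eps-z)^{-1}g\upharpoonright Q$ solves $T(z)w=g$.

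Let $J$ be a component of $\Real\setminus\{E_n\}_{n\in\Nat^*}$. The family $T(z)$ continues holomorphically through $J$ into the lower half-plane. Only finitely many of the roots can then have a negative real part. So $T(z)$ is a compact perturbation of a coercive operator, and it is Fredholm of index zero. For $\Im z>0$ it is injective, since the imaginary part of the form at $v=w$ is at most $-\Im z\,\|w\|_{\sii(Q)}^2$. By the analytic Fredholm theorem \cite[Thm.~VI.14]{RS}, $T(z)^{-1}$ is meromorphic.

Hence $(g,(H_\eps-z)^{-1}g)$ continues holomorphically across $J$, away from a discrete set. By Stone's formula, the singular part of the spectral measure of $g$ is carried by a countable set. So $g$ is orthogonal to the singular continuous subspace of $H_\eps$. Since $L$ is arbitrary, such functions $g$ are dense in $\sii(\Omega)$. Therefore $\sigma_\mathrm{sc}(H_\eps)=\varnothing$, and the proof of Theorem~\ref{Thm.main} is complete.

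\end{document}
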